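\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sph}[1]{\langle #1\rangle}

\title{The exact degeneration page for graph configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $G$ is a connected graph with $n$ vertices and $b$ blocks which is not a
tree, we show that the spectral sequence from graph cohomology to the homology
of the graph configuration space $M^G$ degenerates at $E_{n-b}$, and that this
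page is optimal for every $G$. The bound holds over any commutative ring, with no
projectivity assumption and no commutative cochain model. It is attained, over
all nonzero rings at once, by a closed simply connected manifold with torsion
free cohomology.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative ring and $G$ a finite graph with $n$ vertices. For a
set of edges $s\subset E(G)$ write $[G:s]$ for the spanning subgraph with edge
set $s$. A \textit{block} of $G$ is a bridge or a maximal $2$-connected
subgraph. We put
$$
\rho(G)=\sum_{\text{blocks } B}\big(|V(B)|-2\big).
$$
For a connected graph with $b$ blocks this number equals $n-b-1$.

Let $M$ be a simplicial complex. An edge $\beta=uv$ determines the diagonal
$Z_\beta=\{m_u=m_v\}\subset M^n$. Let $Z_G$ be the union of these diagonals. Its
complement $M^G$ is the graph configuration space. Extending a construction of
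Bendersky and Gitler \cite{BG}, Baranovsky and Sazdanovi\'c \cite{BS} studied
the spectral sequence
\begin{equation}\label{ss}
E_1^{p,q}=\bigoplus_{|s|=p}H^q\big(M^{\pi_0[G:s]};R\big)
\ \Longrightarrow\ H^{p+q}(M^n,Z_G;R),
\end{equation}
with differentials $\partial_r:E_r^{p,q}\to E_r^{p+r,q-r+1}$. When $A=H^*(M;R)$
is projective they identified $E_1$ with the graph cohomology complex $C_A(G)$,
the graded version of the complex of Helme-Guizon and Rong \cite{HR}. For a
closed oriented manifold the abutment is the homology of $M^G$. Given a
commutative cochain model, they expressed the higher differentials by Massey
products and deduced that $\partial_r=0$ for $r\geq n$. We determine, for each
connected graph, exactly how long a differential can be.

\begin{theorem}\label{main}
Let $G$ be a connected graph without loops or multiple edges, with $n$ vertices
and $b$ blocks, and let $\rho=n-b-1$.
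\begin{enumerate}
\item[(i)] For every $M$ and every $R$ one has $E_2^{p,q}=0$ for $p>\rho$. Hence
$\partial_r=0$ for $r>\max(\rho,1)$.
\item[(ii)] Suppose that $G$ is not a tree, i.e. $\rho\geq 1$. There is a closed
simply connected smooth manifold $M$ with torsion free integral cohomology, such
that $\partial_\rho\neq0$ for every nonzero ring $R$.
\end{enumerate}
\end{theorem}

\begin{remark}
For the complete graph $K_n$, F\'elix and Thomas \cite{FT} proved degeneration
at $E_{n-1}$ for simply connected closed manifolds, and found examples with
$\partial_2\neq0$ for $K_4$ in characteristic zero. By Theorem \ref{main} their
bound is sharp for all $n\geq 3$ and in all characteristics. For general graphs,
the broken circuit model of Chandler and Sazdanovi\'c \cite{CS} confines the
spectral sequence to the columns $p\leq n-1$. Cochain models over arbitrary
rings were given by Petersen \cite{P}.
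\end{remark}

\begin{remark}
The number $n-b$ is known to be the homological span of graph cohomology over
$\Z[x]/(x^2)$, see \cite{SS}, and over $\Z[x]/(x^m)$, see \cite{BCDP}; earlier
bounds are in \cite{HPR}. Part (i) extends the corresponding vanishing statement
by the usual deletion-contraction argument. The main content of the theorem is
(ii). It says that the contributions of all blocks add up to a single
differential, however far apart the blocks lie in $G$. In contrast, over a field
the contributions of different connected components do not add up, see
Corollary \ref{disconnected}.
\end{remark}

\noindent
In Section 2 we prove (i) and show that a long differential can be produced from
a zigzag of maps between the spaces $M\times S^d$ (Lemma \ref{zigzag}).
Section 3 constructs the required classes for one block (Proposition
\ref{block}). In Section 4 we build the zigzag for $G$: one vertex carries the
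class of the sphere, and as this vertex walks through the graph it raises the
filtration by $|V(B)|-2$ in each block $B$.

\section{Spectral sequences}

\subsection{The bicomplex}

In inductive arguments we allow loops and multiple edges. For a polyhedron $X$
let $Z_s=\bigcap_{\beta\in s}Z_\beta=X^{\pi_0[G:s]}$. Let $C(G;X)$ be the total
complex of the Mayer-Vietoris bicomplex $\bigoplus_s C^*(Z_s)$, and let $F^p$ be
the subcomplex where $|s|\geq p$. This filtration gives (\ref{ss}). We write
$$
H^*(G;X)=H^*(X^n,Z_G),\qquad H_*(G;X)=H_*(X^n,Z_G).
$$
These groups and the spectral sequence are homotopy functors of $X$. A class in
$E_1^{0,*}=H^*(X^n)$ survives to $E_r$ exactly when it lifts to the cohomology of
$C(G;X)/F^r$. We call a class in $H_*(G;X)$ \textit{absolute} if it comes from
$H_*(X^n)$.

For $\theta\in H^*(X)$ let $\theta[v]$ be its pullback under the projection to
the coordinate $v$. These classes act on $H^*(G;X)$ and on the spectral sequence.
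If $G$ is a union of edge-disjoint subgraphs $P$, the cross product followed by
restriction gives a product $\bigotimes_P H^*(P;X)\to H^*(G;X)$. It comes from a
map of bicomplexes, so it adds filtration degrees. For a single edge $\beta=uv$
the group $H^*(\beta;X)$ is the kernel of $H^*(X^2)\to H^*(X)$. It contains the
class
$$
\delta\theta=\theta[v]-\theta[u].
$$

\subsection{Proof of Theorem 1(i)}

Let $K(G)$ denote the complex $(E_1,\partial_1)$, graded by $p$. For each edge
there is an exact sequence
\begin{equation}\label{dc}
0\to K(G/\beta)[-1]\to K(G)\to K(G\setminus\beta)\to0 .
\end{equation}
If $\beta$ is a loop, $K(G)$ is a shifted cone of an identity map and so is
acyclic. For a loopless graph with $c$ components and $b$ blocks (parallel edges
lie in the same block) we have $\rho(G)=n-c-b$. We show by induction on the
number of edges that
\begin{equation}\label{vanish}
H^p(K(G))=0\quad\text{for } p>\rho(G).
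\end{equation}
This is clear if there are no edges. Suppose that an edge $\beta$ lies on a
cycle. Deleting it preserves $n$ and $c$ and does not decrease $b$, so
$\rho(G\setminus\beta)\leq\rho(G)$. Similarly, either $G/\beta$ has a loop or
$\rho(G/\beta)\leq\rho(G)-1$. Now apply (\ref{dc}).

Otherwise $G$ is a forest and we take for $\beta$ a pendant edge. The connecting
map of (\ref{dc}) is induced by the restriction
$K(G\setminus\beta)\to K(G/\beta)$. This map of complexes has a section, given by
forgetting the coordinate of the leaf. Thus $H^p(K(G))$ embeds in
$H^p(K(G\setminus\beta))$, which is zero for $p>0$. $\square$

\medskip
\noindent
We will also need a property of the last column.

\begin{lemma}\label{support}
Let $B$ be a $2$-connected graph with $m\geq3$ vertices and let
$\alpha\in F^{m-2}H^*(B;X)$. Then $\theta[u]\alpha=\theta[v]\alpha$ for all
$\theta\in H^*(X)$ and all vertices $u,v$.
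\end{lemma}

\begin{proof}
Let $G$ be any connected graph with $m\geq2$ vertices and a chosen vertex $w$.
Let $K'(G)\subset K(G)$ be the subcomplex formed by those $s$ whose edges in
$G-w$ connect all vertices of $G-w$, and put $Q(G)=K(G)/K'(G)$. We claim that
$H^p(Q(G))=0$ for $p\geq m-2$.

If $G$ has a loop then $Q(G)$ is acyclic, and if $m=2$ it is zero. If $G-w$ is
disconnected, then $Q(G)=K(G)$ and $\rho(G)\leq m-3$, so (\ref{vanish}) applies.
If some edge of $G-w$ is not a bridge of $G$, we use the sequence (\ref{dc}) for
$Q$ and induction. In the remaining case $G-w$ is a tree and $w$ has only one
neighbor. Then $K(G)$ has cohomology only in degree $0$. The subcomplex $K'(G)$
is the complex of a two-vertex graph shifted by $m-2$, so it has cohomology only
in degree $m-2$. The claim follows.

Apply this to $B$, with $w\neq u,v$. Every element of $E_2^{m-2,*}$ is
represented in $K'(B)$, where $\theta[u]=\theta[v]$. By (\ref{vanish}) we have
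$F^{m-2}H^*(B;X)=E_\infty^{m-2,*}$, which is a subquotient of $E_2^{m-2,*}$.
\end{proof}

\subsection{Zigzags}

From now on cohomology classes are integral and homology classes have
coefficients in a field $k$, unless stated otherwise. Let $M$ be a compact
polyhedron, and let $z$ denote the generator of the top cohomology of a sphere.
For a map $\theta:M\to S^j$ we also write $\theta$ for the class $\theta^*z$, and
define
$$
f_\theta:M\times S^d\to M\times S^{d+j},\qquad
(m,\sigma)\mapsto(m,\theta(m)\wedge\sigma).
$$
Then $f_\theta^*z=\theta z$. Dually, for $\chi\in H_*(M)$,
\begin{equation}\label{cap}
(f_\theta)_*(\chi\times[S^d])=\pm(\theta\cap\chi)\times[S^{d+j}],
\end{equation}
and the same holds in homology relative to a subpolyhedron of $M$.

\begin{deff}
A \textit{triple} $(d,y,\Phi)$ of degree $e$ consists of an integer $d$ and
classes $y\in H^e(G;M\times S^d)$, $\Phi\in H_e(G;M\times S^d)$, each taken up to
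sign. Triples $(d,y,\Phi)$ and $(d+j,y',\Phi')$ are \textit{linked} by
$\theta:M\to S^j$ if
$$
f_\theta^*y'=\pm y,\qquad (f_\theta)_*\Phi=\pm\Phi'.
$$
A \textit{zigzag} is a sequence of triples $(d_i,y_i,\Phi_i)$, $0\leq i\leq h$,
in which any two consecutive ones are linked, in one order or the other.
\end{deff}

\noindent
A zigzag gives a diagram of spaces $X_i=M\times S^{d_i}$ shaped like a path. We
extend it by the projection $X_h\to X_{h+1}=M$. Let $M'$ be the homotopy colimit
of the extended diagram, that is, the union of its mapping cylinders.

\begin{lemma}\label{zigzag}
Let $\rho=\rho(G)\geq1$. Suppose that for each field $k$ we are given a zigzag of
degree $e$, with $d_i$, $y_i$ and the linking maps independent of $k$, such that
$$
\Phi_0\text{ is absolute},\qquad \langle y_0,\Phi_0\rangle\neq0,\qquad
y_h\in F^\rho H^e(G;X_h).
$$
Assume also that $e>n\dim M$ and $2d_i>e+2$ for all $i$. Then
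$\partial_\rho\neq0$ in the spectral sequence of $M'$, over every nonzero ring.
\end{lemma}

\begin{proof}
Let $d=\min d_i$. The chain complexes of $X_i$ and $M'$ split, compatibly, as the
sum of $C_*(M)$ and a complex which up to homotopy starts in degree at least $d$.
In their $l$-th tensor powers, the terms with at most one factor of the second
kind commute with homotopy colimits, while the other terms start in degree at
least $2d$. Hence $\operatorname{hocolim}_i(X_i^l)\to(M')^l$ induces an
isomorphism on cohomology in degrees below $2d$. It follows that
$$
C(G;M')/F^\rho\longrightarrow\operatorname{holim}_i\,C(G;X_i)/F^\rho
$$
induces an isomorphism on $H^e$.

After adjusting signs, the images of $y_0,\ldots,y_h,0$ in the groups
$H^e(C(G;X_i)/F^\rho)$ form a compatible family. By the Mayer-Vietoris sequence
of the mapping cylinders, this family lifts to $H^e(C(G;M')/F^\rho)$. Let
$\xi\in H^e((M')^n)$ be the image of such a lift. Over any ring $R$ the class
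$\xi$ survives to $E_\rho$.

Suppose that $\partial_\rho\xi=0$ over $R\neq0$. By (\ref{vanish}) the class
$\xi$ is then a permanent cycle over $R$, hence also over a residue field $k$ of
$R$. So it lifts to a class $y\in H^e(G;M')$ with coefficients in $k$. Let $\Phi$
be the image of $\Phi_0$ in $H_e(G;M')$. Since $\Phi_0$ is absolute,
$\langle y,\Phi\rangle=\pm\langle y_0,\Phi_0\rangle\neq0$. On the other hand,
$\pm\Phi$ is also the image of $\Phi_h$. It therefore comes from $H_e(G;M)$,
which is zero because $e>n\dim M$. This is a contradiction.
\end{proof}

\section{Blocks and mapping tori}

In this section $B$ is a $2$-connected graph with $m\geq3$ vertices, one of which
is distinguished. By the $st$-numbering theorem of Lempel, Even and Cederbaum
\cite{LEC}, the vertices can be numbered $1,\ldots,m$ so that $1$ is the
distinguished vertex, $m$ is adjacent to $1$, and every other vertex has both a
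smaller and a larger neighbor. Thus every vertex lies on an increasing path from
$1$ to $m$.

\subsection{Traces of loops}

We use loops to produce relative cycles in a cartesian power. This idea comes
from Beilinson's description of the truncated group ring of $\pi_1$, see
\cite{DG}; a cyclic version appears in \cite{DH}.

Let $Y$ be a wedge of circles $g_0,\ldots,g_m$, with dual classes
$x_0,\ldots,x_m\in H^1(Y)$. With the convention $[g,g']=gg'g^{-1}g'^{-1}$ put
$$
\omega=[g_{m-1},[\ldots,[g_3,[g_2,g_1]]\ldots]].
$$
Let $\phi$ be the self-equivalence of $Y$ which sends $g_0$ to $g_0\omega$ and
fixes the other generators. It acts trivially on $H_*(Y)$.

\begin{lemma}\label{trace}
There is an integral class $\tau\in H_m(B;Y)$ such that $\phi_*\tau-\tau$ is the
image of a class in $H_m(Y^m)$ on which $x_1\times\dots\times x_m$ takes the
value $\pm1$.
\end{lemma}

\begin{proof}
Let $U$ be the component of $(S^1)^m\setminus Z_B$ containing the configurations
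in cyclic order $1,\ldots,m$. It has a fundamental class $[U]\in H_m(B;S^1)$. For
a loop $\gamma:S^1\to Y$ set $\tr\gamma=\gamma_*[U]$, and extend $\tr$ linearly
to $\Z[\pi_1Y]$. Let $I$ be the augmentation ideal.

We first compute $\tr\prod_{i=1}^j(\gamma_i-1)$ for $j\geq m$. By naturality it
suffices to do this in a wedge of $j$ circles $\gamma_1,\ldots,\gamma_j$. There a
relative class of top degree $m$ is determined by its multiplicities at generic
configurations. Order the points of such a configuration first by their circles
and then along each circle. For $J\subset\{1,\ldots,j\}$, the multiplicity of
$\tr\prod_{i\in J}\gamma_i$ is $1$ if all points lie on circles indexed by $J$
and their order, read cyclically, belongs to $U$. Otherwise it is $0$. In the
alternating sum over $J$, only configurations which occupy all $j$ circles
remain. Therefore $\tr$ vanishes on $I^{m+1}$. For $j=m$ the trace is a sum of
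tori with the product orientation, one for each permutation $\sigma$ whose cyclic
order $\sigma(1),\ldots,\sigma(m)$ belongs to $U$; in this torus the point
$\sigma(i)$ runs along $\gamma_i$.

Take $\tau=\tr(g_0(g_m-1))$, so that
$\phi_*\tau-\tau=\tr(g_0(\omega-1)(g_m-1))$. Modulo $I^{m+1}$ the argument equals
$[\bar g_{m-1},[\ldots,[\bar g_2,\bar g_1]\ldots]]\,\bar g_m$, where
$\bar g_i=g_i-1$ and the brackets are ring commutators. This is a signed sum of
monomials indexed by the subsets $J\subset\{2,\ldots,m-1\}$. The monomial of $J$
lists $J$ in decreasing order and then the remaining indices in increasing order.
Its trace is a sum of tori, on which $x_1\times\dots\times x_m$ is $\pm1$ if this
list, read cyclically, belongs to $U$, and is $0$ otherwise.

For $J=\emptyset$ the list belongs to $U$. If $v\in J$, take an increasing path
from $1$ to $m$ through $v$ and close it up by the edge $m1$. The sum of the
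counterclockwise angles between consecutive points of this cycle is locally
constant on $(S^1)^m\setminus Z_B$, and equals $2\pi$ on $U$. Thus throughout $U$
the points $1,v,m$ are in this cyclic order. The list of $J$ has them in the
order $v,1,m$, so it does not belong to $U$.
\end{proof}

\subsection{Two classes for a block}

Let $N$ be the presentation $2$-complex of the group
$$
\langle\, a,c,t_1,\ldots,t_n\mid[c,[t_1,a]]\,\rangle .
$$
We use the same letters for the dual classes in $H^1(N)$, and $\zeta$ for the
generator of $H^2(N)$. Since the relator is a triple commutator, these classes
form a basis of $\widetilde H^*(N)$ and all their products vanish. Each of them
is represented by a map to a sphere.

Replace $Y$ by a three-dimensional handlebody, on which $\phi$ is realized by a
PL homeomorphism (a handle slide). Its mapping torus $T\to S^1$ has the
fundamental group
$$
\pi_1T=\langle\, g_0,\ldots,g_m,t_1\mid t_1g_0t_1^{-1}=g_0\omega,\quad
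t_1g_it_1^{-1}=g_i\ \ (i\geq1)\,\rangle .
$$
Let $M_B\to N$ be the pullback of this bundle along $t_1:N\to S^1$. The classes
$x_i$ extend to $T$. By the Leray-Hirsch theorem, $H^*(M_B)$ is a free
$H^*(N)$-module on $1,x_0,\ldots,x_m$. Let $D\subset M_B^m$ consist of the
$m$-tuples lying in a single fiber over $N$.

\begin{prop}\label{block}
There are classes $\alpha_0,\alpha_1\in H^*(B;M_B)$ and
$\chi\in H_*(D,D\cap Z_B)$ with the following properties, where
$\varphi_0,\varphi_1\in H_*(B;M_B)$ denote the images of $c\cap\chi$ and
$\zeta\cap\chi$.
\begin{enumerate}
\item[(1)] $t_1[1]\alpha_0=t_1[1]\alpha_1=0$ and
$c[1]\alpha_0=\pm\zeta[1]\alpha_1$.
\item[(2)] $\alpha_1\in F^{m-2}H^*(B;M_B)$.
\item[(3)] $\varphi_0$ is absolute.
\item[(4)] $\langle\alpha_i,\varphi_i\rangle=\pm1$ for $i=0,1$.
\end{enumerate}
\end{prop}

\begin{proof}
We represent twisted $H^1$ by crossed homomorphisms. If such a map $\mu$ vanishes
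on $g$, and $g'$ acts trivially on the coefficients, then
\begin{equation}\label{fox}
\mu([g,g'])=(g-1)\mu(g').
\end{equation}

\textit{Step 1: a local system on a wedge.} Let $W$ be the wedge of the circles
$g_2,\ldots,g_m$. Project $(W^m,Z_B)$ to the first coordinate, and let $\cH^i$ be
the sheaf of $i$-th relative cohomology groups of the fibers. Every $Z_s$ is a
trivial bundle over $W$, so the fiberwise version of (\ref{ss}) starts with
constant sheaves. Hence $\cH^i$ is a filtered local system with trivial monodromy
on its graded pieces.

We claim that $\cH^i=0$ for $i\neq m-1$. For $i>m-1$ this holds by dimension. For
$i<m-1$ it holds for every connected graph with $m$ vertices, by induction on the
number of edges. Indeed, a loop makes all groups zero. If some edge lies on a
cycle, use the deletion-contraction sequence of the fiber bicomplex. In a tree,
choose a leaf different from the vertex $1$. By the splitting used in Section
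2.2, the fiber cohomology is that of the tree without this leaf, tensored with
$\widetilde H^*(W)$.

Put $\cH=\cH^{m-1}$. For a map $X\to W$, pull the pair $(W^m,Z_B)$ back to $X$.
By the Leray spectral sequence the resulting pair has cohomology
$H^{*-m+1}(X;\cH)$. It receives a map from $(X^m,Z_B)$, and so we obtain
$$
\iota:H^j(X;\cH)\to H^{j+m-1}(B;X).
$$
This map is natural for spaces over $W$. Up to sign it turns multiplication by
$\theta\in H^*(X)$ into multiplication by $\theta[1]$.

The open cell $g_2\times\dots\times g_m$ of the fiber over the base point misses
$Z_B$. So $x_2\times\dots\times x_m$ lifts to an element $\xi$ of the stalk of
$\cH$. Each $g_i-1$ raises the filtration, hence
$$
\eta=(g_{m-1}-1)\cdots(g_2-1)\xi\in F^{m-2}\cH .
$$

\textit{Step 2: classes on the base.} Let $L$ be the local system on $S^1$ with
basis $\epsilon_0,\epsilon_1$ and monodromy
$t_1\epsilon_0=\epsilon_0+\epsilon_1$, $t_1\epsilon_1=\epsilon_1$. On the dual
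system, $t_1\epsilon_0^*=\epsilon_0^*$ and
$t_1\epsilon_1^*=\epsilon_1^*-\epsilon_0^*$. We pull $L$ back to $N$, $T$ and
$M_B$. Let $\kappa_1=\epsilon_1\in H^0(N;L)$, and let $\kappa_0\in H^1(N;L)$ send
$a$ to $\epsilon_0$ and the other generators to zero. Then
\begin{equation}\label{kappa}
t_1\kappa_0=0,\qquad t_1\kappa_1=0,\qquad c\,\kappa_0=\pm\zeta\kappa_1 .
\end{equation}
The first product is pulled back from the wedge of circles obtained by killing
$c$, so it vanishes. The second is the coboundary of $\epsilon_0$. For the third,
let $L_c$ be defined as $L$, with $c$ in place of $t_1$. Multiplication by $c$
is, up to sign, the connecting map of $0\to L\to L\otimes L_c\to L\to0$. Lift
$\kappa_0$ on the free group by $a\mapsto\epsilon_0\otimes\epsilon_0$. By
(\ref{fox}) its value on the relator is
$(c-1)(t_1-1)(\epsilon_0\otimes\epsilon_0)=\epsilon_1\otimes\epsilon_1$, as
required.

\textit{Step 3: the classes $\alpha_i$.} Map $T$ to $W$ by killing $t_1$, $g_0$
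and $g_1$. Define $\Xi\in H^1(T;L^*\otimes\cH)$ by
$$
\Xi(g_1)=\epsilon_0^*\otimes\xi,\qquad \Xi(g_0)=-\epsilon_1^*\otimes\eta,
$$
and zero on the other generators. By (\ref{fox}) we have
$\Xi(\omega)=\epsilon_0^*\otimes\eta=(t_1-1)\Xi(g_0)$, so $\Xi$ respects the
relations of $\pi_1T$. On $M_B$, using the pairing of $L$ with $L^*$, set
$$
\alpha_i=\iota(\kappa_i\cup\Xi),\qquad i=0,1 .
$$
Property (1) follows from (\ref{kappa}).

The class $\kappa_1\cup\Xi$ sends $g_0$ to $-\eta$ and all other generators to
zero. It is pulled back from $W'=W\vee g_0$, along the map killing $t_1$ and
$g_1$. On $W'$ it is the image of $-\eta\in\cH=H^1(W',W;\cH)$. The bicomplex of
the pulled back pair over $(W',W)$ is quasi-isomorphic, column by column, to the
fiber bicomplex shifted by one. It maps to $C(B;W')$ preserving the filtration.
Since $\eta\in F^{m-2}\cH$, this proves (2).

\textit{Step 4: the class $\chi$.} The pair $(D,D\cap Z_B)$ is a bundle over $N$
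with fiber $(Y^m,Z_B)$. The homology of the fiber vanishes above degree $m$, so
the top row of the Serre spectral sequence gives a map
\begin{equation}\label{edge}
H_j\big(N;H_m(B;Y)\big)\to H_{j+m}(D,D\cap Z_B).
\end{equation}
It commutes with cap products by $H^*(N)$, and it is compatible with the
analogous map $H_j(N;H_m(Y^m))\to H_{j+m}(D)$.

The class $\phi_*\tau-\tau$ of Lemma \ref{trace} is absolute, hence fixed by
$\phi_*$. So $\epsilon_1^*\mapsto\tau$,
$\epsilon_0^*\mapsto\pm(\phi_*\tau-\tau)$, with the appropriate sign, is a map of
local systems $L^*\to H_m(B;Y)$. The Fox derivatives of the relator of $N$ lie in
the square of the augmentation ideal, which annihilates $L^*$. Thus the $2$-cell
with coefficient $\epsilon_1^*$ defines a class $\lambda\in H_2(N;L^*)$. Let
$\chi$ be the image of $\lambda$ under (\ref{edge}).

Since $c\cap[N]=0$, the class $c\cap\lambda$ comes from
$H_1(N;\Z\epsilon_0^*)$. The image of $\epsilon_0^*$ lifts to the constant system
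$H_m(Y^m)$, and (3) follows.

Finally, $\varphi_1$ is the class $\pm\tau$ in one fiber. Let
$\mu\in H^1(Y;\cH)$ send $g_1$ to $\xi$ and the other generators to zero. Then
$\iota(\mu)$ is a lift of $\pm x_1\times\dots\times x_m$. By (\ref{fox}),
$\mu-\phi^*\mu$ is the restriction of $\kappa_1\cup\Xi$ to the fiber. Lemma
\ref{trace} gives
$$
\langle\alpha_1,\varphi_1\rangle=\pm\langle\iota(\mu),\phi_*\tau-\tau\rangle=\pm1 .
$$
By (1) we have
$\langle\alpha_0,\varphi_0\rangle=\pm\langle\alpha_1,\varphi_1\rangle$, which
completes (4).
\end{proof}

\subsection{Attaching a path}

For a graph $P$ and $\varphi\in H_*(P;X)$, let
$\varphi\sph d\in H_*(P;X\times S^d)$ be the image of $\varphi\times[S^d]$ under
the map which gives all vertices the same sphere coordinate. If $P$ is a disjoint
union $P'\sqcup P''$, define $\varphi\sph d_{P'}$ in the same way, but keeping
the sphere coordinates of $P''$ at the base point. The diagonal of
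$S^d\times S^d$ is homologous to the sum of the two factors, so
\begin{equation}\label{split}
\varphi\sph d=\varphi\sph d_{P'}+\varphi\sph d_{P''} .
\end{equation}

\begin{deff}
A pair $\alpha\in H^*(P;M_B)$, $\varphi\in H_*(P;M_B)$ with
$\langle\alpha,\varphi\rangle=\pm1$ is \textit{$j$-admissible} at a vertex $u$ if
\begin{enumerate}
\item[(a)] $t_j[u]\alpha=0$;
\item[(b)] $r[u]\cap\varphi=0$ for all $r\in\widetilde H^*(N)$;
\item[(c)] $(f_{t_l})_*\varphi\sph d=0$ for all $l\geq j$ and all $d\geq1$.
\end{enumerate}
\end{deff}

\noindent
The pair $(\alpha_0,\varphi_0)$ is $1$-admissible at the vertex $1$, and
$(\alpha_1,\varphi_1)$ is $1$-admissible at every vertex of $B$. Indeed, (a)
follows from Proposition \ref{block} and Lemma \ref{support}. On $D$ all vertices
have the same image in $N$, so (b) and (c) follow from $rc=r\zeta=0$ and
(\ref{cap}).

Let $P^+$ be obtained from $P$ by adding a new vertex $v$ and the edge
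$\beta=uv$. Let $\Delta_*\varphi\in H_*(P\sqcup v;M_B)$ be the image of $\varphi$
under the map which gives $v$ the coordinate of $u$.

\begin{lemma}\label{extend}
Let $(\alpha,\varphi)$ be $j$-admissible at $u$, with $j<n$, and put
$\alpha^+=\alpha\cdot\delta t_j$. There is a class $\varphi^+\in H_*(P^+;M_B)$
such that $(\alpha^+,\varphi^+)$ is $(j+1)$-admissible at $v$, and such that on
$P^+$ one has, for all $d\geq 1$,
\begin{equation}\label{cross}
f_{t_j}^*(\alpha\cdot\delta z)=\pm z[v]\alpha^+,\qquad
(f_{t_j})_*\varphi^+\sph d=\pm(\Delta_*\varphi)\sph{d+1}_v .
\end{equation}
If $\varphi$ is absolute, so is $\varphi^+$.
\end{lemma}

\begin{proof}
Over $k$ we have $H^*(P\sqcup v;M_B)=H^*(P;M_B)\otimes H^*(M_B)$. Let $x$ run
through $1,x_0,\ldots,x_m$, and let $r$ run through $1$ and the chosen basis of
$\widetilde H^*(N)$. Define a homology class $\widetilde\varphi$ by
$$
\langle\gamma\otimes xr,\widetilde\varphi\rangle=
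\begin{cases}\langle\gamma\, x[u],\varphi\rangle& r=t_j,\\ 0& r\neq t_j.\end{cases}
$$
Thus $\widetilde\varphi$ is a sum of cross products with first factors
$x[u]\cap\varphi$, and it is absolute if $\varphi$ is. Let $\varphi^+$ be its
image in $H_*(P^+;M_B)$. By (a), the class $\alpha^+$ restricts to
$\alpha\otimes t_j$, so $\langle\alpha^+,\varphi^+\rangle=\pm1$.

Condition (b) and the vanishing of products in $\widetilde H^*(N)$ give
\begin{equation}\label{capv}
t_j[v]\cap\widetilde\varphi=\pm\Delta_*\varphi,\qquad
r[v]\cap\widetilde\varphi=0\quad(r\neq1,t_j).
\end{equation}
The class $\Delta_*\varphi$ is carried by $Z_\beta$, so it vanishes on $P^+$.
This proves (b) for $\varphi^+$.

Let $l\geq j$ and split $\widetilde\varphi\sph d$ as in (\ref{split}). The map
$(f_{t_l})_*$ commutes with cap product by $x[u]$, so by (c) it kills
$\widetilde\varphi\sph d_P$. By (\ref{cap}) it sends $\widetilde\varphi\sph d_v$
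to $\pm(t_l[v]\cap\widetilde\varphi)\sph{d+1}_v$. Together with (\ref{capv}) this
gives (c) for $\varphi^+$ and the second formula of (\ref{cross}).

On the edge $\beta$ we have the identities
$$
t_{j+1}[v]\,\delta t_j=\pm t_j[u]\,\delta t_{j+1},\qquad
\delta(t_jz)=(\delta t_j)\,z[v]+t_j[u]\,\delta z .
$$
Multiplying them by $\alpha$ and using (a), we obtain (a) for $\alpha^+$ and the
first formula of (\ref{cross}).
\end{proof}

\section{Higher differentials}

Let $G$ be as in Theorem \ref{main}(ii), and fix a vertex $w_0$. We call a block
\textit{large} if it is not a bridge. In each large block we distinguish the
vertex nearest to $w_0$ and apply Section 3. A bridge is \textit{inner} if there
is a large block on each side of it, and \textit{outer} otherwise. Put
$$
M=\prod_{B\text{ large}}M_B\ \times\prod_{\beta\text{ outer}}S^1 .
$$

\subsection{Walking through the graph}

To each oriented inner bridge we assign, once and for all, a large block called
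its \textit{owner}. If the head of the bridge lies in a large block, we choose
such a block. Otherwise another inner bridge leaves the head, and we take the
owner of one of these, oriented away from the head. This recursion terminates
because $G$ is finite and no bridge lies on a cycle.

Now let $w$ be a vertex, and orient all bridges away from $w$. The bridges owned
by a large block $B$ form a path, possibly empty. It starts at the vertex of $B$
nearest to $w$ and leads towards $w$. Let $P_B$ be the union of $B$ and this
path. The subgraphs $P_B$ and the outer bridges will be called \textit{pieces}.
They partition the edges of $G$, and they correspond to the factors $M_P$ of $M$.

A \textit{position} is a pair $(w,\Sigma)$, where $w$ is a vertex and $\Sigma$ is
a set of large blocks, such that in every large block outside $\Sigma$ the vertex
nearest to $w$ is the distinguished one. In a given position each piece $P$
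carries classes $\alpha_P\in H^*(P;M_P)$ and $\varphi_P\in H_*(P;M_P)$ with
$\langle\alpha_P,\varphi_P\rangle=\pm1$. For an outer bridge these are
$\delta\theta$ and $[pt\times S^1]$, where $\theta$ generates $H^1(S^1)$. For
$P_B$ we start from $(\alpha_1,\varphi_1)$ if $B\in\Sigma$ and from
$(\alpha_0,\varphi_0)$ otherwise, and apply Lemma \ref{extend} along the path.

A piece $P$ is a connected union of blocks. So every vertex $v$ has a unique
nearest vertex $r_P(v)$ in $P$, and $r_P$ collapses all edges outside $P$.
Consider the map
$$
\nu:\prod_PM_P^{V(P)}\to M^{V(G)}
$$
which gives $v$, in the factor $M_P$, the coordinate of $r_P(v)$. If the $P$-th
argument lies in $Z_\beta$ for an edge $\beta$ of $P$, then so does the value of
$\nu$. Hence $\nu_*(\times_P\varphi_P)\in H_*(G;M)$ is defined, and we get a
triple
$$
\cT(w,\Sigma,d)=\Big(d,\ \ z[w]\prod_P\alpha_P,\ \
\big(\nu_*(\times_P\varphi_P)\big)\sph d\Big).
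$$
The pairing of its two classes is
$\pm\prod_P\langle\alpha_P,\varphi_P\rangle=\pm1$.

\begin{prop}\label{moves}
Let $(u,\Sigma)$ be a position and let $d\geq2$.
\begin{enumerate}
\item[(1)] If $u$ lies in a large block $B\notin\Sigma$, a zigzag joins
$\cT(u,\Sigma,d)$ to $\cT(u,\Sigma\cup\{B\},d+1)$.
\item[(2)] If $u$ and $v$ lie in a block $B\in\Sigma$, then
$\cT(u,\Sigma,d)=\cT(v,\Sigma,d)$.
\item[(3)] If $\beta=uv$ is an inner bridge, a zigzag joins $\cT(u,\Sigma,d)$ to
$\cT(v,\Sigma,d)$.
\end{enumerate}
The cohomology classes and the linking maps of these zigzags do not depend on $k$.
\end{prop}

\begin{proof}
Moving a vertex inside one block does not change its nearest vertex in any other
block. So all pairs in the statement are positions.

(1) Here $u$ is the distinguished vertex of $B$, and $P_B=B$. Form a triple by the
same formula as $\cT(u,\Sigma,d-1)$, but with the classes $c[u]\alpha_0$ and
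$\chi$ on the piece $B$. Its homology class is carried by configurations in which
all vertices of $G$ have the same image in the base $N$ of $M_B$. Hence
(\ref{cap}) applies. By Proposition \ref{block}(1), the new triple is linked by
$c$ to $\cT(u,\Sigma,d)$ and by $\zeta$ to $\cT(u,\Sigma\cup\{B\},d+1)$.

(2) The two positions have the same pieces, carrying the same classes. By Lemma
\ref{support} and Proposition \ref{block}(2) we have $z[u]\alpha_1=z[v]\alpha_1$.

(3) Only the orientation of $\beta$ changes. Let $G_u$ and $G_v$ be the components
of $G\setminus\beta$. There are subgraphs $P'\subset G_u$ and $P''\subset G_v$
such that $P'$ and $P''\cup\beta$ are pieces for $u$, while $P'\cup\beta$ and
$P''$ are pieces for $v$. The other pieces are common to both positions. The pair
on $P'$ is $j$-admissible at $u$ for some $j$, and the pair on $P'\cup\beta$ is
obtained from it by Lemma \ref{extend}. The same holds for $P''$ at $v$.

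The graph $G/\beta$ is the union of $P'$, $P''$ and the common pieces. The
corresponding map $\nu$ gives a class in $H_*(G/\beta;M)$. Let
$\Psi\in H_*(G\setminus\beta;M)$ be its image under the map which gives $u$ and
$v$ the same coordinate. Let $y$ be the product of $\delta z$ on the edge $\beta$
with the classes $\alpha_P$ of $P'$, $P''$ and the common pieces.

Apply (\ref{cross}) to $P'$. Multiply the first formula by the remaining classes
$\alpha_P$. Multiply the second by the remaining classes $\varphi_P$ and apply
$\nu_*$, counting the sphere as a part of the factor attached to $P'\cup\beta$.
We find that the map $t_j$ of this factor links $\cT(v,\Sigma,d)$ to
$$
\big(d+1,\ y,\ \Psi\sph{d+1}_{G_v}\big),
$$
where the last class is taken in $H_*(G;M\times S^{d+1})$. In the same way
$\cT(u,\Sigma,d)$ is linked to $(d+1,\,y,\,\Psi\sph{d+1}_{G_u})$. By
(\ref{split}), the sum of the two homology classes is $\Psi\sph{d+1}$. This class
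is carried by $Z_\beta$, so it vanishes in $H_*(G;M\times S^{d+1})$. Hence the two
intermediate triples agree up to sign.
\end{proof}

\subsection{Proof of Theorem 1(ii)}

Choose $w_0$ in a large block. The large blocks and the inner bridges form a
connected subgraph. Take a walk in it which starts at $w_0$ and uses all its
edges, and follow this walk from the position $(w_0,\emptyset)$. Before first
using an edge of a large block, apply part (1) of Proposition \ref{moves}. Cross
each edge by part (2) or (3). We obtain a zigzag from $\cT(w_0,\emptyset,d)$ to a
triple $\cT(w,\Sigma,d')$ in which $\Sigma$ contains all large blocks.

In the first triple all classes $\varphi_P$ are absolute, by Proposition
\ref{block}(3) and Lemma \ref{extend}. So its homology class is absolute, and it
pairs to $\pm1$ with its cohomology class. By Proposition \ref{block}(2), the
cohomology class of the last triple has filtration at least
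$\sum_B(|V(B)|-2)=\rho$. The degree $e$ and all $d_i$ differ from $d$ by constants
independent of $d$. For large $d$, Lemma \ref{zigzag} therefore gives a finite
complex $M'$ with $\partial_\rho\neq0$ over every nonzero ring.

The cohomology of $M'$ is torsion free. Indeed, the Leray-Hirsch bases give a
basis of $H^*(M)$ on which each linking class $c$, $\zeta$ or $t_j$ acts, up to
signs, by a partially defined injection, sending the remaining basis elements to
zero. So the diagram of groups $H^*(X_i)$ is a direct sum of diagrams which are
$\Z$, with identity maps, on an interval of indices and zero elsewhere. The
Mayer-Vietoris map of each summand has free kernel and cokernel.

Next put $M''=(M'\times\mathbb{CP}^n)/(M'\times pt)$. This complex is simply
connected and has torsion free cohomology. Let $\theta$ generate
$H^2(\mathbb{CP}^n,pt)$. Multiplication by $\prod_v\theta[v]$ maps the spectral
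sequence of $M'$ to that of $M'\times\mathbb{CP}^n$. It factors through cochains
relative to the locus where some coordinate lies in $M'\times pt$, and so by
excision it factors through the spectral sequence of $M''$. It has a left inverse:
restrict to the locus where all coordinates in $\mathbb{CP}^n$ agree, and take the
slant product with $[\mathbb{CP}^n]$. Thus the spectral sequence of $M'$, with $q$
shifted by $2n$, is a direct summand of that of $M''$.

Finally, let $\mathcal U$ be a smooth regular neighborhood of a finite polyhedron
homotopy equivalent to $M''$, in a Euclidean space of large dimension. The double
of $\mathcal U$ is a closed simply connected manifold. It retracts onto
$\mathcal U$, so its differential $\partial_\rho$ is nonzero as well. Its
cohomology is $H^*(\mathcal U)\oplus H^*(\mathcal U,\partial\mathcal U)$, which is
torsion free by Lefschetz duality. $\square$

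\subsection{Disconnected graphs}

\begin{corr}\label{disconnected}
Let $R$ be a field and $G$ a graph without loops or multiple edges which is not a
forest. Let $\rho$ be the maximum of $\rho(G_i)$ over the components $G_i$ of $G$.
Then (\ref{ss}) degenerates at $E_{\rho+1}$ for every finite complex $M$, and
$\partial_\rho\neq0$ for some closed simply connected manifold.
\end{corr}

\begin{proof}
By the K\"unneth formula the spectral sequence of $G$ is the tensor product of
those of the $G_i$. This gives the first claim. For the second, take the manifold
of Theorem \ref{main}(ii) for a component on which the maximum is attained. All
pages of the other factors are nonzero, since they converge to the homology of the
nonempty spaces $M^{G_i}$.
\end{proof}

\begin{example}
For two disjoint triangles the spectral sequence of a finite complex over a field
degenerates at $E_2$. If the triangles are joined by a path of any length, then
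$\partial_2$ can be nonzero, and $\partial_r=0$ for $r\geq3$. For a tree all higher
differentials vanish, whatever the Massey products of $M$ may be. In particular,
in the linear graph example of \cite[Section 4.1]{BS}, the class represented by the
Massey product is zero on the page where it appears.
\end{example}

\end{document}
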